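\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{A Heisenberg-limited beam splitter for atoms with imperfect mode overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of weak Bragg pulses is proposed which divides a condensate of $N$ interacting atoms in two almost equal parts, even though the spatial modes are mismatched at every recombination. For any fixed non-zero overlap we prove that the number variance, which grows as $N^{1/3}$ in a single-loop interferometer, is reduced to a power of $\ln N$. If the mismatch has no memory from loop to loop, polylogarithmically many loops make the variance bounded, and even arbitrarily small. Lower bounds show that the pulse area is optimal up to a constant, and that the number of loops and the twisting are optimal up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

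An atom interferometer fed with $N$ independent atoms has a number variance $N/4$ in each arm, and collisions in a condensate offer a way to remove most of this noise. Poulsen and M{\o}lmer \cite{PM} showed that one loop of a Bragg interferometer realizes the one-axis twisting of Kitagawa and Ueda \cite{KU} and acts as a number-squeezing beam splitter. They also found that an overlap $c<1$ between the recombining modes only multiplies the variance by about $1/c^2$. The best variance of their device is thus of order $N^{1/3}/c^2$. The scheme has since been studied with multimode simulations and enhanced by focusing of the clouds \cite{Haine,Szigeti,Corgier,Williamson}.

With perfect rotations one can go further, by converting the interaction into two-axis twisting \cite{Liu} or by optimizing a few twists and rotations numerically \cite{Shen,Carrasco}. Both approaches report Heisenberg scaling, i.e., a variance of order one. Thurtell and Miyake \cite{TM} have recently found, by an approximate analysis and numerics, a variance $N^{1/3^L}$ after $L$ twists. In a spatial interferometer, however, a pulse of angle $\alpha$ puts $N(1-c^2)\sin^2(\alpha/2)$ atoms in the wrong modes. This is a finite fraction of the condensate for the $\pi/2$ pulses of Ref.~\cite{Liu}. It is of order $N^{1/3}$ for the first rotation of Ref.~\cite{TM}, where $\alpha\sim N^{-1/3}$.

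In this paper we show that mismatch imposes no power-law limit on the splitting. We use a total pulse area of only order $\sqrt{\ln N/N}$, and proceed in four steps: {\it (i)} split the condensate with an ordinary $\pi/2$ pulse, {\it (ii)} compress the tails of the binomial distribution with trains of weak pulses, {\it (iii)} shape the relative phase with one more train, and {\it (iv)} cancel the population difference with a single pulse. For arbitrary mismatch the variance is then at most a power of $\ln N$, Eq.~(\ref{res1}). For memoryless mismatch it is bounded, Eq.~(\ref{res2}), and a further $N$-independent number of loops brings it below any prescribed value, Eq.~(\ref{res3}). If the mismatched atoms do not shift the condensate phase, $(\ln N)^{1+\eta}$ loops suffice for this, with any $\eta>0$, while of order $\ln N$ loops are necessary.

The design uses the analogy between twists and rotations and the elements of a lens system, known from kicked rotors \cite{Averbukh} and Kerr oscillators \cite{Li}. Several kicks have also been used to cancel low-order aberrations in delta-kick cooling \cite{Neeraj}. Here the aberrations must be cancelled to an accuracy $N^{-1/2}$ while all pulses remain weak.

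Sec.~II defines the model and Sec.~III constructs the pulse sequence. In Sec.~IV we bound the fluctuations of its output, and in Sec.~V we derive limits valid for every sequence.

\section{Multi-loop Bragg interferometer}

\subsection{Condensate and stray modes}

We extend the model of Ref.~\cite{PM} to many loops. We take $N$ even and work in the frame which follows the single-particle motion and the mirror pulses. The two arms contain condensate modes $\phi_1,\phi_2$, with annihilation operators $a_1,a_2$ and populations $n_1,n_2$, and we set
\begin{equation}
S_+=a_2^\dagger a_1,\qquad S_z=(n_2-n_1)/2 .
\end{equation}
Atoms in all other modes are called stray, and their number is $n_\perp$. The initial $\pi/2$ pulse prepares the coherent spin state along $x$, with $n_\perp=0$.

Loop number $\ell$ consists of collisions followed by a Bragg pulse,
\begin{equation}
U_\ell=e^{-i\alpha_\ell B_\ell}\,e^{-i\tau_\ell S_z(S_z+\Gamma_\ell)} .
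\label{loop}
\end{equation}
The term $\Gamma_\ell$ is the shift of the relative phase caused by stray atoms. It may be any Hermitian one-body operator on the stray modes which keeps atoms in their arm and has single-particle norm at most $\gamma$. For $\gamma=0$ the stray atoms are spectators.

The twist $\tau_\ell=\int\chi\,dt$ can have either sign, or vanish, even for repulsive atoms. As pointed out by Corgier {\it et al.}~\cite{Corgier}, two momentum components have $\chi=\chi_S-2\chi_C$, with self- and cross-phase terms $\chi_S$ and $\chi_C$. The coupling is therefore positive when the clouds are separated and negative while they overlap.

The generator $B_\ell$ is the second-quantized form of $(V_\ell+V_\ell^\dagger)/2$, where $V_\ell$ is a unitary map from the modes of arm 1 to those of arm 2. We assume only that the overlap $c=\langle\phi_2|V_\ell|\phi_1\rangle>0$ is known. With $s=\sqrt{1-c^2}$ we have
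\begin{equation}
V_\ell\phi_1=c\phi_2+se_{2\ell},\qquad V_\ell^\dagger\phi_2=c\phi_1+se_{1\ell},
\end{equation}
for some normalized stray modes $e_{1\ell},e_{2\ell}$, with operators $b_{1\ell},b_{2\ell}$. Hence
\begin{equation}
B_\ell=cS_x+\frac s2\big(b_{2\ell}^\dagger a_1+b_{1\ell}^\dagger a_2+{\rm h.c.}\big)+B_\ell^\perp ,
\label{B}
\end{equation}
where $B_\ell^\perp$ acts among the stray modes and is bounded by $n_\perp/2$. A laser phase $\vartheta$ multiplies $V_\ell$ by $e^{i\vartheta}$. We use $\vartheta=0$ until Sec.~\ref{sec:finish}.

We call the mismatch {\it memoryless} if every pulse meets a new pair of vacuum modes. Precisely, the modes $e_{1\ell},e_{2\ell}$ of different loops are orthogonal, and all operations preceding pulse $\ell$ leave invariant the span of $\phi_1,\phi_2$ and the $e_{1\ell'},e_{2\ell'}$ with $\ell'<\ell$. Without this assumption the stray amplitudes of different loops may add coherently.

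The quality of the splitting is measured by
\begin{equation}
\begin{split}
\mathcal E&=\tfrac12\big\langle(n_1-N/2)^2+(n_2-N/2)^2\big\rangle\\
&=\langle S_z^2\rangle+\langle n_\perp^2\rangle/4 .
\end{split}
\end{equation}
The count $n_{\rm det}$ of Ref.~\cite{PM} includes all atoms in arm 2. It obeys $|n_{\rm det}-N/2|\le|S_z|+n_\perp/2$, so
\begin{equation}
{\rm Var}(n_{\rm det})\le\langle(n_{\rm det}-N/2)^2\rangle\le2\mathcal E .
\label{det}
\end{equation}
The resources are the number of loops, the pulse area $\mathcal A=\sum|\alpha_\ell|$, and the total twisting $\mathcal T=\sum|\tau_\ell|$.

We fix $c$, $\gamma$ and a number $0<\eta\le1/2$, and take $N$ large. Constants $C$ may depend on $c,\gamma,\eta$ and on the order of a derivative, but not on $N$, the number of loops, or the choice of $V_\ell$ and $\Gamma_\ell$. We write ${\rm pl}$ for any bound $C(\ln N)^C$ and $Q(x)$ for any bound $C(1+|x|)^C$. A function is {\it negligible} if it and each of its derivatives are smaller than every power of $1/N$.

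\subsection{Phase plane picture}

Introduce scaled variables by
\begin{equation}
\epsilon=\frac2{\sqrt N},\quad p=\epsilon S_z,\quad
\tau=\frac t{\sqrt N},\quad\alpha=\frac k{c\sqrt N}.
\label{scale}
\end{equation}
Near the equator $S_+\simeq(N/2)e^{i\theta}$, and twists and pulses become the maps
\begin{equation}
\theta\to\theta+tp,\qquad p\to p+k\sin\theta .
\label{maps}
\end{equation}
The initial state corresponds to the line $\theta=0$, $p=x$, where the label $x$ has a standard normal distribution. We use this picture to design the sequence, and control its errors in Sec.~IV.

To obtain a variance of order one we must bring $p$ to zero with accuracy $N^{-1/2}$, and take care of labels out to $|x|\sim\sqrt{\ln N}$. There are two obstacles. The first is that a single loop gives $p=x+k\sin tx$, whose cubic term cannot be removed. The second is that if the whole range of labels is mapped linearly into $|\theta|<\pi/2$, the typical phase is only of order $1/\sqrt{\ln N}$. The uncertainty relation then leaves a variance of order $\ln N$. This is why the tails must be compressed first.

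\section{Pulse sequence}

\subsection{Trains of weak pulses}
\label{sec:train}

Let $J=\lceil(\ln N)^{1+\eta/2}\rceil$ and choose $\sigma<1$ with $\sigma(1+\eta/2)>1$. For $2\pi$-periodic functions with Fourier coefficients $\hat f_j$ we use the norm
\begin{equation}
\|f\|_\omega=\sum_j\omega_j|\hat f_j|,\qquad\omega_j=e^{|j|^\sigma}.
\end{equation}
Since $\omega_{j+l}\le\omega_j\omega_l$, it is submultiplicative, and it controls every derivative of $f$. A function of bounded norm which has only harmonics $|j|>J$ is negligible, because $J^\sigma/\ln N\to\infty$.

Start from the line $\theta=0$, $p=y$. Twist forward by $J$ and then backward in steps, and apply a pulse $k=z_j$ when the accumulated twist equals
\begin{equation}
j=J,\,J-1,\ldots,1,\,-1,\,-2 .
\end{equation}
Write $\theta=v+t_{\rm acc}\,p$, where $t_{\rm acc}$ is the accumulated twist. Twists leave $v$ and $p$ unchanged. Pulse $j$ changes $p$ by $f_j$ and $v$ by $-jf_j$, where
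\begin{equation}
f_j=z_j\sin\theta_j,\qquad\theta_j=jy+\sum_{l>j}(j-l)f_l .
\label{rec}
\end{equation}
All $f_j$ are odd periodic functions of $y$.

The pulses are ordered with the high harmonics first. This ensures $|j-l|\le3|l|$ in Eq.~(\ref{rec}), which makes the following estimates independent of $J$. Put $|z|=\sum_j|j|\omega_j|z_j|$. The addition formula for the sine gives
\begin{equation}
\|\sin(jy+f)-\sin jy\|_\omega\le\omega_j\big(e^{\|f\|_\omega}-1\big).
\end{equation}
For $|z|\le1/9$, induction along the train then yields $\|\theta_j-jy\|_\omega\le3e|z|<1$, and therefore
\begin{equation}
\sum_j|j|\,\|f_j-z_j\sin jy\|_\omega\le C|z|^2 .
\end{equation}
With $z_{-j}=0$ for $j>2$, the values $v$ and $p=P$ after the train are
\begin{align}
v&=-\sum_{j=1}^Jj(z_j+z_{-j})\sin jy+R_v,\label{v}\\
P&=y+\sum_{j=1}^J(z_j-z_{-j})\sin jy+R_P,\label{P}
\end{align}
where $\|R_v\|_\omega,\|R_P\|_\omega\le C|z|^2$. These bounds also hold for complex $z$. By Cauchy's estimate the remainders thus have Lipschitz constant $O(|z|)$ for small $z$.

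Let $\Pi_J$ project on the harmonics $|j|\le J$. The map $(z_1,\ldots,z_J)\mapsto\sum jz_j\sin jy$ is an isometry onto the odd functions in its range. We now define two trains in terms of a small number $\delta>0$, which is fixed independently of $N$.

The {\it compressor} has $z_{-1}=\delta/2$ and $z_{-2}=-3\delta/16$, and ends with a twist back to $t_{\rm acc}=0$. Its other pulses are determined by $\Pi_Jv=0$, that is,
\begin{equation}
\sum_{j=1}^Jj(z_j+z_{-j})\sin jy=\Pi_JR_v(z).
\end{equation}
Iteration of this equation is a contraction on a ball of radius $O(\delta)$. It has a real solution with $z_j=-z_{-j}$ up to terms of norm $O(\delta^2)$. The outgoing phase $\theta=v$ is negligible, and Eq.~(\ref{P}) gives
\begin{equation}
P(y)=y-\delta\big(\sin y-\tfrac38\sin2y\big)+O(\delta^2).
\label{comp}
\end{equation}

The {\it corrector} has $z_{-1}=z_{-2}=0$ and ends with a twist to $t_{\rm acc}=\delta$. Choose an odd periodic function $X$ with $\|X\|_\omega<\infty$ and $X(y)=y$ for $|y|\le2$. One is obtained by multiplying $y$ with an even cutoff of Gevrey order between 1 and $1/\sigma$ \cite{Hormander}. With $Y=X+\sum f_j$ we require
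\begin{equation}
\Pi_J\big[v+\delta Y-\arcsin(\delta Y)\big]=0 .
\end{equation}
By its power series, $\arcsin(\delta Y)-\delta Y$ has norm and Lipschitz constant $O(\delta^3)$. With Eq.~(\ref{v}) we again have a contraction, now with a solution $|z|=O(\delta^3)$, and the whole bracket is negligible. For $|y|\le2$ we have $Y=P$, so the outgoing phase $\theta=v+\delta P$ satisfies
\begin{equation}
P-\delta^{-1}\sin\theta=\text{negligible}.
\label{focus}
\end{equation}
A last pulse $k=-1/\delta$ therefore cancels the population difference.

\subsection{Compression of the tails}

A train is applied {\it at scale} $\rho$ by multiplying its pulses by $\rho$ and dividing its twists by $\rho$. It then acts as above on $y=p/\rho$. Set $\lambda=1+\delta/2$ and $F(y)=\lambda P(y)$, with $P$ from Eq.~(\ref{comp}). The map $F$ is odd and increasing, and
\begin{equation}
\begin{split}
\mu\equiv F'(0)&=1+\delta/4+O(\delta^2),\\
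F(\pi/2)&=\pi/2-(1-\pi/4)\delta+O(\delta^2).
\end{split}
\end{equation}
For small $\delta$ we thus have $1<\mu<\lambda$, with gaps independent of $N$, and $F$ maps $[-\pi/2,\pi/2]$ into itself.

Let $r=O(\ln\ln N)$ be the least integer with $\mu^r\ge2\sqrt{\ln N}$, and put $\rho_q=\mu^r\lambda^{-q}$. Our sequence consists of compressors at the scales $\rho_0,\ldots,\rho_{r-1}$, a corrector at scale $\rho_r$, and a last pulse $k_f=-\rho_r/\delta$. Since $\ln\lambda/\ln\mu=2+O(\delta)$,
\begin{equation}
\rho_r=(\ln N)^{-1/2+O(\delta)},\qquad k_f\to0 .
\label{rhor}
\end{equation}

Train $q$ receives $\theta=0$ and $p=\rho_qy_q$, where
\begin{equation}
y_0=x/\mu^r,\qquad y_{q+1}=F(y_q),
\end{equation}
apart from the negligible phases left by earlier trains. These remain negligible. Indeed, $\sum_j|j|^d|z_j|$ is bounded for every $d$, so each train, and each initial part of it, is a map of the $(v,y)$ plane with bounded derivatives. A composition of $r$ such maps amplifies errors and their derivatives by at most $C^r\le{\rm pl}$. It follows that Eq.~(\ref{focus}) holds for all labels
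\begin{equation}
|x|\le\pi\sqrt{\ln N}.
\label{range}
\end{equation}

We also need to know that the bulk of the distribution is not strongly distorted. For all real $x$ and $d\ge1$,
\begin{equation}
\partial_xy_q\ge\frac{\mu^{q-r}}{Q(x)},\qquad
|\partial_x^dy_q|\le\mu^{q-r}Q(x).
\label{dist}
\end{equation}
To see this, note that $|F(y)|\le\mu|y|e^{C|y|}$. By induction, $|y_q|\le2\mu^{q-r}|x|$ as long as $\mu^{q-r}|x|$ is below a small constant. This condition fails for at most $C\ln(2+|x|)$ values of $q$. Since $|\ln(F'(y)/\mu)|\le C\min(|y|,1)$, the sum in
\begin{equation}
\ln\partial_xy_q=(q-r)\ln\mu+\sum_{q'<q}\ln\frac{F'(y_{q'})}\mu
\end{equation}
is bounded by $C\ln(2+|x|)$, which proves Eq.~(\ref{dist}) for $d=1$. Upon differentiation each term of the sum acquires at least one derivative of $y_{q'}$. The sum is then geometric, and higher $d$ follow by induction.

Throughout train $q$ we have $\partial_xp=\rho_q[1+O(\delta)]\partial_xy_q>0$. Until the last pulse the evolved line is thus a graph $\theta(p)$, and for $|x|\le\ln N$ the functions $p(x)$, $x(p)$, $\theta(p)$ and their derivatives are bounded by ${\rm pl}$. At pulse $j$ of train $q$ we have $|\partial_x\theta|\le|j|\mu^{q-r}Q$. Because $\rho_q\mu^{q-r}=(\mu/\lambda)^q$ is summable,
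\begin{equation}
\begin{split}
\sum_{\rm pulses}|k|\big(|\partial_x\theta|+|\partial_x\theta|^2\big)&\le Q(x),\\
\sum_{\rm twists}|t|\,|\partial_xp|&\le JQ(x).
\end{split}
\label{sums}
\end{equation}

\subsection{Required resources}

Train $q$ has $\sum|k|\le C\rho_q$ and $\sum|t|\le(2J+4)/\rho_q$. Summing the geometric series and using Eq.~(\ref{rhor}), we find
\begin{equation}
\mathcal A\le C\sqrt{\frac{\ln N}N},\qquad
\mathcal T\le C\frac{\ln^2N}{\sqrt N}.
\label{cost}
\end{equation}

Suppose that $L\ge(\ln N)^{1+\eta}$ loops are available. The sequence has $O(J\ln\ln N)\le L/2$ pulses. We divide each pulse except the last into the least number of equal parts of size at most $k_*=2\sum|k|/L$, separated by loops with no net twist. This uses at most $L$ loops and leaves the classical motion unchanged, but the pulses before the last now satisfy
\begin{equation}
\sum k^2\le k_*\sum|k|\le C\frac{\ln N}L .
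\label{zeno}
\end{equation}
For memoryless mismatch this suppresses the stray atoms, as in the Zeno effect \cite{Zeno}. The same device applied to a rotation of angle $N^{-1/3}$ would need of order $N^{1/3}$ loops to keep their number bounded.

\section{Effect of imperfect overlap}

\subsection{State before the last pulse}

We now treat the exact dynamics (\ref{loop}) by a discrete WKB expansion \cite{Braun}, with amplitudes in the Fock space of the stray modes. The sequence is generated by
\begin{equation}
i\partial_u\Psi=\frac\epsilon2\Big[g\,S_z(S_z+\Gamma)+\frac hcB\Big]\Psi ,
\label{schr}
\end{equation}
where $g(u)=\pm1$ during twists, $h(u)=\pm1$ during pulses, and both vanish otherwise. The parameter $u$ covers an interval of length $\sum|t|+\sum|k|\le{\rm pl}$. For the component with $S_z=m$ we make the ansatz
\begin{equation}
\Psi(m)=\sqrt\epsilon\,e^{iW(u,p)/\epsilon}\sum_{d=0}^4\epsilon^dA_d(u,p),\quad p=\epsilon m .
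\label{wkb}
\end{equation}
Only those Fock components of $A_d$ are kept for which $n_{1,2}=(N-n_\perp)/2\mp m$ are non-negative integers.

Call an amplitude $A$ {\it tame} if it is supported in $|x|\le\ln N$ and if every $(1+n_\perp)^{d'}\partial_p^dA$ has norm at most ${\rm pl}\times e^{-x^2/4}$, where $x=x(u,p)$. The state with a tame amplitude $A$ has squared norm $\int\|A\|^2dp+O(\epsilon\,{\rm pl})$, by comparing the sum over $m$ with an integral for each parity of $n_\perp$.

The operators in Eq.~(\ref{B}) shift $m$ by $0$, $\pm\frac12$ or $\pm1$. Their coefficients involve square roots of $n_{1,2}$ or $n_{1,2}+1$, with
\begin{equation}
n_{1,2}=\frac2{\epsilon^2}\Big(1\mp\frac{\epsilon p}2-\frac{\epsilon^2n_\perp}4\Big).
\end{equation}
On tame amplitudes the shifts and the square roots can be Taylor expanded to any order in $\epsilon$. The remainder is bounded by the next power of $\epsilon$ times ${\rm pl}$, since components with $n_\perp>N/2$ are smaller than any power of $\epsilon$. In $S_\pm$ the first-order corrections of the two square roots cancel.

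We insert the ansatz in Eq.~(\ref{schr}) and put $\theta=-\partial_pW$. At order $1/\epsilon$ we find
\begin{equation}
-\partial_uW=gp^2/2+h\cos\theta .
\end{equation}
The characteristics are the maps (\ref{maps}), so the graph of Sec.~III provides a smooth solution with $W(0,p)=0$. The following orders read
\begin{equation}
\mathcal LA_0=0,\qquad\mathcal LA_d=\sum_{d'=1}^d\mathcal R_{d'}A_{d-d'} .
\label{hier}
\end{equation}
The $\mathcal R_{d'}$ are built from $\partial_p$, polynomials in $p$ and in the stray operators, and smooth functions of $\theta$ and its derivatives, so they preserve tameness. The transport operator is
\begin{align}
\mathcal L&=i\big[\partial_u+h\sin\theta\,\partial_p+\tfrac h2(\partial_p\sin\theta)\big]-K,\\
K&=\frac{gp}2\Gamma+\frac{hs}{2\sqrt2\,c}\big(e^{i\theta/2}b_2^\dagger+e^{-i\theta/2}b_1^\dagger+{\rm h.c.}\big).
\label{K}
\end{align}

Along a characteristic, $(\partial_xp)^{1/2}A$ evolves with the unitary generated by $K$. This is a number-conserving operator times a displacement of size at most $C\sum|k|\le{\rm pl}$, so it increases norms weighted with powers of $1+n_\perp$ by at most ${\rm pl}$. By Duhamel's formula, derivatives with respect to $x$ only insert derivatives of $K$, which are bounded by ${\rm pl}\times(1+n_\perp)$. The evolution therefore preserves tameness.

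Stirling's series, multiplied by a smooth cutoff equal to one for $|x|\le\frac12\ln N$, gives tame initial amplitudes which reproduce the binomial state with error $O(\epsilon^5{\rm pl})$. Eqs.~(\ref{hier}) then have tame solutions, and the ansatz solves Eq.~(\ref{schr}) with a residual $O(\epsilon^5{\rm pl})$. By unitarity it differs from the exact state by $O(\epsilon^5{\rm pl})$ in norm. This error tends to zero even after the action of an operator of norm $CN^2$.

Apart from the cutoff, the leading amplitude is
\begin{equation}
A_0=\frac{e^{-x^2/4}}{(2\pi)^{1/4}(\partial_xp)^{1/2}}\,\xi(x),\qquad i\partial_u\xi=K\xi ,
\label{A0}
\end{equation}
where $\xi$ starts in the vacuum. Up to a phase, $\xi$ is a coherent state of the stray modes, with an amplitude vector $\zeta(x)$. A twist rotates $\zeta$, and a pulse adds a vector of length $s|k|/2c$. In the memoryless case this vector is orthogonal to the existing $\zeta$. Eqs.~(\ref{cost}) and (\ref{zeno}) thus give $\|\zeta\|^2\le C\nu$ at all times, with
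\begin{equation}
\nu=\begin{cases}\ln N&\text{arbitrary mismatch},\\
(\ln N)/L&\text{memoryless mismatch}.\end{cases}
\end{equation}
In particular $\|n_\perp\xi\|^2\le C(\nu+\nu^2)$. Combining $\|\partial_x\xi\|\le\int\|(\partial_xK)\xi\|du$ with Eq.~(\ref{sums}), we also obtain
\begin{equation}
\|\partial_x\xi\|^2\le Q(x)\big[1+G(\nu+\nu^2)\big],
\label{dxi}
\end{equation}
where
\begin{equation}
G=1+\gamma^2(\ln N)^{2+\eta}.
\end{equation}

\subsection{Fluctuations of the output}

We treat the last pulse $U_f$ in the Heisenberg picture. For a one-body operator $O$ of bounded single-particle norm,
\begin{equation}
U_f^\dagger OU_f=O+i\alpha_f[B,O]+O(N\alpha_f^2),
\end{equation}
and $N\alpha_f^2=k_f^2/c^2\to0$. Acting on $\Psi$, we may therefore replace $U_f^\dagger n_\perp U_f$ by $n_\perp$, and $U_f^\dagger S_zU_f$ by
\begin{equation}
Z=S_z+k_fS_y/\sqrt N .
\end{equation}
In both cases the omitted terms have norm at most $C|k_f|\,\|(1+n_\perp)^{1/2}\Psi\|$.

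With $P=p/\rho_r$, the expansion of the shifts shows that $Z$ changes a tame amplitude $A$ into
\begin{equation}
\frac{\rho_r}\epsilon\Big(P-\frac{\sin\theta}\delta\Big)A+\mathcal DA+O(\epsilon\,{\rm pl}),
\label{Z}
\end{equation}
where
\begin{equation}
\mathcal D=-\frac i\delta\Big[\cos\theta\,\partial_P+\frac12(\partial_P\cos\theta)\Big].
\end{equation}
The first term of Eq.~(\ref{Z}) is negligible in the range (\ref{range}). Outside this range a tame amplitude has norm at most $N^{-\pi^2/4}{\rm pl}$, so the term tends to zero there as well.

For the second term we use Eq.~(\ref{dist}) with $q=r$. It bounds $1/\partial_xP$ and the $x$-derivatives of $P$ and $\theta$ by $Q(x)$, with no dependence on $N$. From Eq.~(\ref{A0}),
\begin{equation}
\int\|\mathcal DA_0\|^2dp\le\int Q(x)e^{-x^2/2}\big(1+\|\partial_x\xi\|^2\big)dx .
\end{equation}
Together with Eq.~(\ref{dxi}) and the bound on $n_\perp\xi$, this gives $\mathcal E\le C[1+G(\nu+\nu^2)]$.

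We have arrived at our main result. For any fixed $c>0$, all large $N$ and any $L\ge(\ln N)^{1+\eta}$, the sequence of Sec.~III uses at most $L$ loops and the resources (\ref{cost}). For every choice of the $V_\ell$ and $\Gamma_\ell$ it achieves
\begin{equation}
{\rm Var}(n_{\rm det})\le2\mathcal E\le CG\ln^2N ,
\label{res1}
\end{equation}
and for memoryless mismatch it achieves
\begin{equation}
{\rm Var}(n_{\rm det})\le2\mathcal E\le C\Big(1+\frac{G\ln N}L\Big).
\label{res2}
\end{equation}
The latter is bounded with $L\simeq(\ln N)^{1+\eta}$ loops if $\gamma=0$, and with $L\simeq(\ln N)^{3+\eta}$ loops for any $\gamma$.

For $\gamma=0$ a short memory is also harmless. If the overlaps between the stray modes of different loops decay summably with $|\ell-\ell'|$, their Gram matrices have bounded norm. Then $\|\zeta\|^2\le C\sum k^2$, and Eq.~(\ref{res2}) still holds, with a constant depending on that norm.

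\subsection{Removal of the remaining fluctuations}
\label{sec:finish}

Assume that the mismatch is memoryless and that $G\nu=G(\ln N)/L\to0$. We first compare with the state $\Psi^0$ produced by the same $t$ and $k$ with perfect overlap. It has the same $W$, and its $\xi$ is the vacuum.

Since successive displacements are orthogonal, $\xi$ is a coherent state with no extra phase, and $\|\partial_x\xi\|\le(1+\|\zeta\|)\|\partial_x\zeta\|$. Differentiation of the factors $e^{\pm i\theta/2}$ contributes orthogonal vectors to $\partial_x\zeta$, with total squared norm at most $C\sum k^2|\partial_x\theta|^2\le k_*Q$. Differentiation of the twists contributes a norm of at most $\gamma J\sqrt\nu\,Q$. As $k_*\le C\nu$, we find $\|\partial_x\xi\|^2\le G\nu\,Q$.

Thus $\Psi-\Psi^0$, $Z(\Psi-\Psi^0)$ and $n_\perp\Psi$ tend to zero. On states without stray atoms, $U_f$ differs from the ideal rotation by $O(|k_f|)$. The actual and ideal outputs therefore approach each other in the norm
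\begin{equation}
\|\Psi\|_+=\|(1+|S_z|+n_\perp)\Psi\| .
\end{equation}

For the ideal last pulse the rotated $S_z$ is exactly $S_z\cos\alpha_f+S_y\sin\alpha_f$, which also has the expansion (\ref{Z}). Applying it twice leaves $\mathcal D^2A_0$ and terms that tend to zero, and Eq.~(\ref{dist}) gives $\langle S_z^4\rangle\le C$. The ideal outputs, regarded as sequences $\psi_m$ with $m\in\mathbb Z$, hence lie in a set which is compact in $\|\cdot\|_+$ and independent of $N$.

Now append loops with $\alpha=2\kappa/(cN)$, where $\kappa$ and $\tau$ are fixed. The operator $\alpha B$ has norm at most $|\kappa|/c$ and changes $m$ and $n_\perp$ by at most one. It is therefore bounded in $\|\cdot\|_+$, uniformly in $N$. On each $|m\rangle$ without stray atoms it converges to
\begin{equation}
\frac\kappa2\sum_m\big(e^{i\vartheta}|m+1\rangle\langle m|+{\rm h.c.}\big),
\label{rotor}
\end{equation}
and its exponential series converges term by term. The twists preserve $\|\cdot\|_+$ and act as $e^{-i\tau m^2}$ on such states. Any fixed number of these loops thus converges to the motion of a kicked rotor.

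The rotor can be steered by resonant averaging \cite{Boscain}. Take $M$ loops with $\tau=1$, strengths $\kappa/M$ and phases $\vartheta_\ell=\vartheta-\ell(2m_0+1)$, and then undo the total twist. In the interaction picture, term $m$ of Eq.~(\ref{rotor}) carries the factor $e^{2i\ell(m-m_0)}$, which averages to zero unless $m=m_0$. As $M\to\infty$ the Dyson series converges term by term, strongly in $\|\cdot\|_+$, to a rotation between $|m_0\rangle$ and $|m_0+1\rangle$ alone.

Given a tolerance $\mathcal E_0>0$ and a state $\psi$, choose $m_*$ such that $\sum_{|m|>m_*}m^2|\psi_m|^2<\mathcal E_0/2$. As in the method of Law and Eberly \cite{Law}, $2m_*$ such rotations move all amplitude with $|m|\le m_*$ to $m=0$. For large finite $M$ the resulting sequence gives $\langle m^2\rangle<3\mathcal E_0/4$ on a neighborhood of $\psi$. Finitely many of these neighborhoods cover the compact set. Consequently, for every $\mathcal E_0>0$, a number of extra loops bounded independently of $N$ yields
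\begin{equation}
\mathcal E\le\mathcal E_0\quad\text{for all large }N .
\label{res3}
\end{equation}
Each output mode then holds exactly $N/2$ atoms with probability at least $1-2\mathcal E_0$. This stage adds only $O(1/N)$ to the pulse area, but it is slow: its twisting does not decrease with $N$.

\section{Limits on any pulse sequence}

Consider any sequence of $L$ loops (\ref{loop}), with arbitrary laser phases, which achieves $\mathcal E\le N^{o(1)}$. By periodicity we may take $|\alpha_\ell|\le\pi$.

We bound the pulse area by the exponential weights of Combes and Thomas \cite{CT}. The imbalance $D=n_{\rm det}-N/2$ commutes with the twists, and
\begin{equation}
e^{\beta D}Be^{-\beta D}=B\cosh\beta+iB'\sinh\beta ,
\end{equation}
where $B'$ is Hermitian with norm at most $N/2$. With $\Lambda=N\mathcal A/2$, the total evolution $U$ therefore satisfies $\|e^{\beta D}U^\dagger e^{-\beta D}\|\le e^{\Lambda\sinh\beta}$.

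Let $\Pi_<$ and $\Pi_>$ project on $D\le\sqrt N$ and $D\ge\Lambda+2\sqrt N$. Suppose that $N\mathcal A^2\le2a\ln N$ with $a<1$, and take $\beta=N^{-1/4}$. Then
\begin{equation}
\|\Pi_>U^\dagger\Pi_<\|\le e^{\Lambda(\sinh\beta-\beta)-\beta\sqrt N}\le2e^{-N^{1/4}},
\end{equation}
and hence
\begin{equation}
\|\Pi_>\Psi_{\rm in}\|\le2e^{-N^{1/4}}+\|D\Psi_{\rm out}\|/\sqrt N .
\end{equation}
The square of the left side is a binomial tail, beginning at most $\sqrt{2a\ln N}+4$ standard deviations from the mean, and it is at least $N^{-a-o(1)}$. This implies $\langle D^2\rangle\ge N^{1-a-o(1)}$, in contradiction with Eq.~(\ref{det}). Therefore
\begin{equation}
\mathcal A\ge[1-o(1)]\sqrt{2\ln N/N},
\label{lowA}
\end{equation}
and the area in Eq.~(\ref{cost}) is optimal up to a constant.

For memoryless mismatch this also limits the number of loops. At $\vartheta=0$ a pulse maps $a_2$ to $a_2\cos(\alpha/2)-i(ca_1+sb_1)\sin(\alpha/2)$, and likewise for $a_1$. As the $b$ modes are empty, it multiplies $\langle n_1+n_2\rangle$ by exactly $1-s^2\sin^2(\alpha/2)$, and the same holds for any $\vartheta$. Thus
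\begin{equation}
4\mathcal E\ge\langle n_\perp\rangle=N\Big[1-\prod_\ell\Big(1-s^2\sin^2\frac{\alpha_\ell}2\Big)\Big].
\end{equation}
For $c<1$ this forces $\sum\alpha_\ell^2\to0$. Using $\sum\alpha_\ell^2\ge\mathcal A^2/L$ and Eq.~(\ref{lowA}), we get
\begin{equation}
\mathcal E\ge[1-o(1)]\frac{s^2N\mathcal A^2}{16L}\ge[1-o(1)]\frac{(1-c^2)\ln N}{8L}.
\label{lowL}
\end{equation}
Bounded $\mathcal E$ thus needs at least of order $\ln N$ loops, and $\mathcal E\to0$ needs $L/\ln N\to\infty$.

Finally, weak pulses require a minimum of twisting. Let $\Delta$ be the largest standard deviation of a one-body observable $O$ of single-particle norm at most one. Initially $\Delta\le\sqrt N$, and pulses leave $\Delta$ unchanged. Twists conserve $\|S_z\Psi\|$ and $\|n_\perp\Psi\|$, and a pulse changes them by at most $N|\alpha|$. By Eq.~(\ref{lowA}) both stay below $CN\mathcal A$. During a twist $\Delta$ then grows at a rate of at most
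\begin{equation}
\begin{split}
&\sup_O\|[S_z(S_z+\Gamma),O]\Psi\|\\
&\qquad\le CN\big(1+\|S_z\Psi\|+\|n_\perp\Psi\|\big)\le CN^2\mathcal A .
\end{split}
\end{equation}

The standard deviation of $D$ changes only during pulses, at a rate of at most $\Delta$, and it must fall from $\sqrt N/2$ to $N^{o(1)}$. Hence $\sqrt N/3\le\mathcal A(\sqrt N+CN^2\mathcal A\mathcal T)$. If $\mathcal A\to0$, this gives
\begin{equation}
\mathcal T\ge\frac1{CN^{3/2}\mathcal A^2}.
\end{equation}
For memoryless mismatch with $c<1$ and $L,\mathcal E\le{\rm pl}$, Eq.~(\ref{lowL}) implies $N\mathcal A^2\le{\rm pl}$. The twisting in Eq.~(\ref{cost}) is then optimal up to a power of $\ln N$.

\section{Conclusion}

We have shown that the $N^{1/3}$ variance of the collisional beam splitter can be overcome at any fixed non-zero mode overlap. With pulses of the smallest possible order of total area, the variance becomes polylogarithmic for arbitrary mismatch. For memoryless mismatch it becomes bounded, and a final slow stage gives an exactly equal splitting with probability as close to one as desired. For spectator stray atoms the number of loops needed for bounded $\mathcal E$ is $(\ln N)^{1+o(1)}$.

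The results are asymptotic. The constants have not been optimized, and we make no claim about the gain at present atom numbers. As in Ref.~\cite{PM}, atom loss, thermal atoms and collisional depletion are outside the model. We have also assumed that $N$, $c$ and the twists are known, and that the phase shift due to a stray atom is bounded in proportion to the net twist of its loop. Whether ${\rm Var}(n_{\rm det})$ can be kept bounded for completely arbitrary mismatch remains open.

\end{document}
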